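\documentclass[11pt]{article}

\usepackage[a4paper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\KLP}{K_{\mathrm{LP}}}
\newcommand{\Pmax}{P_{\max}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{A Golden-Ratio Approximation and Efficient Approximation Schemes\\ for Fair Repetitive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair repetitive scheduling, $n$ clients share a single machine for $m$ days, each bringing one job per day. The jobs of every day must be ordered so that the largest total completion time of a client is as small as possible. Hermelin, Segev, and Shabtay recently gave a $2$-approximation for this problem, along with better guarantees in two special cases. We improve on each of their results:
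\begin{itemize}
\item For day-dependent processing times, we give a polynomial-time $\varphi$-approximation, where $\varphi=\frac{1+\sqrt5}{2}\approx1.618$. This ratio is exactly the gap of the lower bound we use. We also raise the hardness of approximation from $38/37$ to $5/4$.
\item For a constant number of days, we give an efficient polynomial-time approximation scheme (EPTAS). We prove that three days already make the problem strongly NP-hard, so there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\item For day-invariant processing times, we give an EPTAS for any number of days, where only a quasi-polynomial scheme was known. We also prove that this case is NP-hard.
\end{itemize}
The main tool is a structural property of a compact linear relaxation: at a suitable extreme point, the jobs of each day split into consecutive blocks, and each client has to give way in at most one block.
\end{abstract}

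\section{Introduction}

When the same people queue for the same resource day after day, someone has to be last on each day, but it need not always be the same person. Repetitive scheduling~\cite{Heeger23,HMNPS25} captures this by judging a plan according to the service that its worst-off client accumulates over the whole horizon.

This paper concerns the version in which service is measured by total completion time. Its approximability was first studied by Hermelin, Segev, and Shabtay~\cite{HSS25}, whose algorithm for the general case orders each day separately according to a fractional solution. Their analysis allows a client to lose a factor of $2$ on every day. We show that the days can be coordinated, so that each client suffers a large loss at most once.

\subsection{Model description and notation}

\paragraph{Instances and objective.} On each day $i\in[m]$, client $j\in[n]$ has a job $(i,j)$ with a non-negative integer processing time $p_{i,j}$. A schedule $\pi$ specifies an order of the $n$ jobs for each day. These jobs run back to back from time $0$, and $C_{i,j}(\pi)$ is the time at which $(i,j)$ completes. We wish to minimize
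\[ K(\pi)=\max_{j\in[n]}C_j(\pi),\qquad\text{where}\qquad C_j(\pi)=\sum_{i\in[m]}C_{i,j}(\pi), \]
and we write $K^*$ for the optimum. Following~\cite{HSS25}, this is the \emph{day-dependent model}. The special case $p_{i,j}=p_j$ is the \emph{day-invariant model}. The input length is denoted by $|I|$.

\paragraph{Elementary facts.} Jobs of length zero can be moved to the front of their day without delaying anyone. Unless stated otherwise, we assume that they are placed there, and only describe the order of $J_i=\{j:p_{i,j}>0\}$. Let $\Pmax=\max_i\sum_jp_{i,j}$ be the length of the longest day, which we assume to be positive. Some job ends that day, so $K^*\ge\Pmax$. Finally, if a set $S$ of jobs with lengths $p_j$ is processed in any order from time $0$, with completion times $c_j$, then
\begin{equation}\label{eq:identity}
\sum_{j\in S}p_jc_j=\frac12\Big(\sum_{j\in S}p_j\Big)^2+\frac12\sum_{j\in S}p_j^2 ,
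\end{equation}
since each unordered pair of jobs contributes the product of its lengths exactly once.

\subsection{Prior work and open questions}

\paragraph{Hardness results.} Hermelin et al.~\cite{HMNPS25} showed that no approximation ratio below $38/37$ is possible unless $\mathrm{P}=\mathrm{NP}$, and that the problem is weakly NP-hard for four days. Koren, Pinedo, and Shabtay~\cite{KPS26} recently extended weak NP-hardness to three days.

\paragraph{Algorithmic findings.} Two-day instances can be solved exactly in polynomial time~\cite{HMNPS25}, and heuristics were studied by Plotkin et al.~\cite{Plotkin26}. The best approximation guarantees we know of are those of~\cite{HSS25}. For the day-dependent model, these are a $2$-approximation and a $(1+\eps)$-approximation in $n^{\tilde O(m/\eps^2)}$ time. For the day-invariant model, they are a $(\frac{1+\sqrt2}{2}+\eps)$-approximation in $n^{\tilde O(1/\eps^3)}$ time and a $(1+\eps)$-approximation in $n^{\tilde O(\log\log n/\eps^9)}$ time. Koren et al.~\cite{KPS26} also mention work on extensions to other machine environments, which we have not been able to consult.

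\paragraph{Open questions.} Beyond the gap between $38/37$ and $2$, these papers pose the following questions, all of which we answer.
\begin{itemize}
\item Can a constant factor be obtained from an LP of polynomial size~\cite{HSS25}?
\item For constant $m$, is there an EPTAS~\cite{HSS25}, or a pseudo-polynomial exact algorithm~\cite{KPS26}?
\item Is the day-invariant model NP-hard~\cite{HSS25,KPS26}?
\end{itemize}

\subsection{Main results}

\paragraph{The day-dependent model: $\boldsymbol{\varphi}$-approximation.} In Section~\ref{sec:golden}, we round a linear relaxation of size $O(mn^2)$, whose optimum $\KLP$ is at most $K^*$. The relaxation alone has a gap of $2$, as a single day of unit jobs shows. We therefore compare against the larger of $\KLP$ and $\Pmax$.

\begin{theorem}\label{thm:golden}
For the day-dependent model, one can compute in polynomial time a schedule $\pi$ with
\[ K(\pi)\le\min\big\{\varphi\cdot\max\{\KLP,\Pmax\},\ \KLP+\Pmax\big\}. \]
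In particular, this model can be approximated within factor $\varphi=\frac{1+\sqrt5}{2}$.
\end{theorem}

\paragraph{The day-dependent model: Limits of approximation.} Section~\ref{sec:limits} shows that no algorithm can do better against the same lower bound, and strengthens the known hardness of approximation.

\begin{theorem}\label{thm:gap}
For every $\delta>0$, there is an instance with $K^*\ge(\varphi-\delta)\cdot\max\{\KLP,\Pmax\}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Deciding whether $K^*\le4$ is NP-hard, even when all processing times are $0$ or $1$. Hence, no ratio below $5/4$ is attainable in polynomial time unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis (ETH), no such ratio is attainable in $2^{o(m)}\cdot\poly(|I|)$ time.
\end{theorem}

\noindent We do not determine the exact approximability threshold, which now lies in $[5/4,\varphi]$.

\paragraph{The day-dependent model: EPTAS for $\boldsymbol{m=O(1)}$ days.} In Section~\ref{sec:eptas}, we remove both $m$ and $\eps$ from the exponent of $n$. For fixed $\eps<1/4$, Theorem~\ref{thm:hard} shows that under ETH the resulting exponent is optimal up to a factor of $O(\log^2m)$.

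\begin{theorem}\label{thm:eptas}
For every $\eps\in(0,\frac12]$, a $(1+\eps)$-approximate schedule for the day-dependent model can be computed in $2^{O(\frac m\eps\log^2\frac m\eps)}\cdot\poly(|I|)$ time.
\end{theorem}

\begin{theorem}\label{thm:strong}
For every fixed $m\ge3$, the day-dependent model is strongly NP-hard. Unless $\mathrm{P}=\mathrm{NP}$, it thus has neither a pseudo-polynomial algorithm nor an FPTAS.
\end{theorem}

\paragraph{The day-invariant model: EPTAS and NP-hardness.} In Section~\ref{sec:invariant}, we combine the additive bound of Theorem~\ref{thm:golden} with Theorem~\ref{thm:eptas}, improving on both day-invariant algorithms of~\cite{HSS25}. We then prove hardness for the smallest number of days at which it can occur.

\begin{theorem}\label{thm:inv}
For every $\eps\in(0,\frac12]$ and any number of days, a $(1+\eps)$-approximate schedule for the day-invariant model can be computed in $2^{O(\frac1{\eps^2}\log^2\frac1\eps)}\cdot\poly(|I|)$ time.
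\end{theorem}

\begin{theorem}\label{thm:invhard}
The day-invariant model is NP-hard, even for $m=3$.
\end{theorem}

\subsection{Related work}

\paragraph{Completion time relaxations.} The precedence variables we use go back to Potts~\cite{Potts80}; see also the survey~\cite{QS94}. Inequality~\eqref{eq:queyranne} below is due to Queyranne~\cite{Queyranne93}, who also described the faces of the single-machine polytope. Our blocks correspond to these faces. Bounding completion times by applying this inequality to a prefix of a sorted order is the method of Hall et al.~\cite{HSSW97}, and is also how~\cite{HSS25} obtain their factor of $2$.

\paragraph{Unrelated machines.} Turning an extreme point into a matching is the idea of Lenstra, Shmoys, and Tardos~\cite{LST90}. Here we apply it to blocks of an ordering, and add a rule for sharing the loss inside a block. Our gap instance and our reduction from satisfiability are in the spirit of constructions for graph balancing~\cite{EKS14,VW14}.

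\paragraph{Few days.} Our EPTAS borrows client configurations and a dynamic program over load vectors from~\cite{HSS25}. It combines them with the usual treatment of small items through basic LP solutions~\cite{LST90,JP01}. The reductions of~\cite{HMNPS25,KPS26} place small jobs around a few long ones, and so do our reductions for three days.

\section{The Day-Dependent Model: \texorpdfstring{$\boldsymbol{\varphi}$}{Golden-Ratio}-Approximation}\label{sec:golden}

This section proves Theorem~\ref{thm:golden}. Section~\ref{sub:lp} presents the relaxation, Section~\ref{sub:blocks} establishes the structure of its extreme points, and Section~\ref{sub:round} converts this structure into a schedule.

\subsection{LP relaxation}\label{sub:lp}

For distinct $j,k\in J_i$, the variable $y_{i,k,j}$ indicates that $k$ precedes $j$ on day $i$. The variable $x_{i,j}$ stands for the completion time of $(i,j)$, and is fixed to $0$ when $j\notin J_i$. We minimize $K$ subject to
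\begin{alignat}{2}
&y_{i,k,j}+y_{i,j,k}=1,\quad y_{i,k,j}\ge0 &\qquad&\forall\, i\in[m],\ j\ne k\in J_i,\label{lp:pair}\\
&x_{i,j}=p_{i,j}+\sum_{k\in J_i\setminus\{j\}}p_{i,k}\,y_{i,k,j}&&\forall\, i\in[m],\ j\in J_i,\label{lp:x}\\
&\sum_{i\in[m]}x_{i,j}\le K&&\forall\, j\in[n].\label{lp:client}
\end{alignat}
Every schedule gives a feasible solution of the same value, so the optimum satisfies $\KLP\le K^*$.

Let $X$ be the polytope of all $x$ for which some $y$ makes $(x,y,\KLP)$ feasible. We compute the lexicographically smallest $x\in X$, together with such a $y$, by minimizing the coordinates of $x$ one after another. Each step passes to a face of the original feasible region, so all numbers have polynomial size. The resulting $x$ is an extreme point of $X$. We fix $(x,y)$ for the rest of this section.

\subsection{Blocks and protected jobs}\label{sub:blocks}

\paragraph{Blocks.} For each day $i$, form a directed graph on $J_i$ with an arc $k\to j$ whenever $y_{i,k,j}>0$. We call its strongly connected components \emph{blocks}. By~\eqref{lp:pair}, every two vertices are joined by an arc. Hence the blocks of a day are linearly ordered, with $y_{i,k,j}=1$ whenever the block of $k$ comes before that of $j$.

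Consider a block $B$ of day $i$, and let $s_B$ be the total length of the earlier blocks of that day. For $j\in B$, put $z_{i,j}=x_{i,j}-s_B$. Then~\eqref{lp:x} reads
\[ z_{i,j}=p_{i,j}+\sum_{k\in B\setminus\{j\}}p_{i,k}\,y_{i,k,j}. \]
Take any $S\subseteq B$. Multiplying by $p_{i,j}$, summing over $j\in S$, dropping the terms with $k\notin S$, and using~\eqref{lp:pair}, we obtain
\begin{equation}\label{eq:queyranne}
\sum_{j\in S}p_{i,j}z_{i,j}\ge\frac12\Big(\sum_{j\in S}p_{i,j}\Big)^2+\frac12\sum_{j\in S}p_{i,j}^2 .
\end{equation}

\paragraph{The structure lemma.} Extremality of $x$ severely limits how blocks can share clients.

\begin{lemma}\label{lem:structure}
In polynomial time, one can label every job of positive length as \emph{protected} or \emph{exposed}, so that each block contains exactly one protected job and each client owns at most one exposed job.
\end{lemma}

\begin{proof}
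For a block $B$ of day $i$, let $V_B$ be the space of vectors $v\in\mathbb{R}^{m\times n}$ that are supported on $\{i\}\times B$ and satisfy $\sum_{j\in B}p_{i,j}v_{i,j}=0$. Its dimension is $|B|-1$. For $j,k\in B$, let
\[ u^{k,j}=\frac{e_{i,k}}{p_{i,k}}-\frac{e_{i,j}}{p_{i,j}}, \]
where the $e_{i,j}$ are the unit vectors. The vectors $u^{k,j}$ span $V_B$, and $u^{j,k}=-u^{k,j}$. Since $B$ is strongly connected, each $u^{k,j}$ is the telescoping sum of such vectors along a directed path from $k$ to $j$. Thus, every $v\in V_B$ is a non-negative combination of vectors $u^{k,j}$ for which $k\to j$ is an arc.

For an arc $k\to j$, transferring an amount of $\eta/(p_{i,k}p_{i,j})$ from $y_{i,k,j}$ to $y_{i,j,k}$ changes $x$ by $\eta u^{k,j}$. Such transfers only decrease variables that are positive. Consequently, for every $v\in\bigoplus_BV_B$ and all sufficiently small $\eta>0$, some $y'$ satisfies~\eqref{lp:pair} and~\eqref{lp:x} together with $x+\eta v$.

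We claim that every family $\mathcal F$ of blocks, possibly from different days, satisfies
\begin{equation}\label{eq:hall}
\sum_{B\in\mathcal F}(|B|-1)\le\Big|\bigcup_{B\in\mathcal F}B\Big| ,
\end{equation}
where the union is a set of clients. Otherwise, by comparing dimensions, there is a non-zero $v\in\bigoplus_{B\in\mathcal F}V_B$ with $\sum_iv_{i,j}=0$ for every client $j$. Moving along $\pm v$ does not affect~\eqref{lp:client}. Therefore, $x\pm\eta v\in X$ for small $\eta$, contradicting the extremality of $x$.

Now create $|B|-1$ copies of each block $B$, and connect each copy to the clients in $B$. By~\eqref{eq:hall} and Hall's theorem, this bipartite graph has a matching that covers all copies. In each block, label as exposed the jobs of the $|B|-1$ clients matched to its copies, and label the remaining job as protected.
\end{proof}

\subsection{Approximate schedules and analysis}\label{sub:round}

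We construct one schedule for each of the two bounds in Theorem~\ref{thm:golden}, and return the better one. Both process the blocks of each day in their linear order, so that block $B$ starts at time $s_B$.

\paragraph{The additive bound.} Place the protected job first in each block. A protected job $(i,j)\in B$ then completes at $s_B+p_{i,j}\le x_{i,j}$, and an exposed job completes by $\Pmax$. By Lemma~\ref{lem:structure} and~\eqref{lp:client}, every client has a total completion time of at most $\KLP+\Pmax$.

\paragraph{Due dates.} This schedule may be poor when a long protected job is placed ahead of short exposed ones. The second schedule lets protected jobs absorb part of the loss. Rescale time so that $\max\{\KLP,\Pmax\}=1$, and let $\tau=\varphi-1=1/\varphi$. We will use the identities
\[ \tau^2=1-\tau,\qquad\tau^3=2\tau-1,\qquad\tau^4=2-3\tau . \]
For $w\ge0$, define
\[ f(w)=\max\Big\{\frac{2\varphi}{3}\,w,\ \varphi w-\frac\tau2\Big\},\qquad g(w)=\varphi w+\frac\tau2 . \]
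The due date of job $(i,j)$ is $f(x_{i,j})$ if it is protected, and $g(x_{i,j})$ if it is exposed. Our schedule $\pi$ sorts each block by non-decreasing due date. All comparisons take place in $\mathbb{Q}(\sqrt5)$, and can be made exactly in polynomial time.

\begin{lemma}\label{lem:due}
In $\pi$, every job of positive length completes by its due date.
\end{lemma}

\begin{proof}
Suppose that a job in block $B$ of day $i$ is late. Let $S$ consist of this job and its predecessors in $B$, and let $t\in(0,1]$ be their total length. All due dates in $S$ are then smaller than $s_B+t$.

All slopes of $f$ and $g$ exceed $1$, so $f(s_B+z)\ge s_B+f(z)$ and $g(s_B+z)\ge s_B+g(z)$ for $z\ge0$. Hence $g(z_{i,j})<t$ for each exposed $j\in S$, and $f(z_{i,j})<t$ if $j\in S$ is protected. Writing $c=\tau t-\tau^2/2$, these inequalities become
\[ z_{i,j}<c\quad\text{(exposed)},\qquad\qquad z_{i,j}<\min\Big\{\frac{3\tau t}{2},\ c+\tau^2\Big\}\quad\text{(protected)}. \]
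Let $p$ be the length of the protected job of $B$ if it belongs to $S$, and let $p=0$ otherwise. By~\eqref{eq:queyranne},
\begin{equation}\label{eq:key}
\frac{t^2+p^2}{2}<(t-p)\,c+p\cdot\min\Big\{\frac{3\tau t}{2},\ c+\tau^2\Big\}.
\end{equation}

\medskip\noindent\emph{Case 1: $t\ge\tau$.} Using the second term of the minimum in~\eqref{eq:key}, we get
\[ \frac{t^2}{2}<tc+p\tau^2-\frac{p^2}{2}\le tc+\frac{\tau^4}{2}. \]
This is impossible, because for $\tau\le t\le1$,
\[ \frac{t^2}{2}-tc-\frac{\tau^4}{2}=\frac{-\tau^3t^2+\tau^2t-\tau^4}{2}=\frac{\tau^3}{2}(1-t)(t-\tau)\ge0 . \]

\medskip\noindent\emph{Case 2: $t<\tau$.} Here $c\le\tau t/2$. Using the first term of the minimum, we get
\[ \frac{t^2}{2}<\frac{\tau t^2}{2}+p\tau t-\frac{p^2}{2}\le\frac{(\tau+\tau^2)\,t^2}{2}=\frac{t^2}{2}, \]
which is again a contradiction.
\end{proof}

\paragraph{Approximation guarantee.} Fix a client $j$, and let $w\le1$ be the sum of $x_{i,j}$ over its protected jobs. Since $f$ is convex and $f(0)=0$, it is superadditive. By Lemma~\ref{lem:due}, the protected jobs thus contribute at most $f(w)$ to $C_j(\pi)$. The exposed job of $j$, if there is one, has an $x$-value of at most $1-w$, and it completes by $\Pmax\le1$. Therefore,
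\[ C_j(\pi)\le f(w)+\min\{1,\ g(1-w)\}. \]
If $f(w)=\varphi w-\tau/2$, then $C_j(\pi)\le f(w)+g(1-w)=\varphi$. Otherwise, $\frac{2\varphi}{3}w>\varphi w-\frac\tau2$, which rearranges to $\frac{2\varphi}{3}w<\tau$. In this case, $C_j(\pi)\le f(w)+1<\tau+1=\varphi$. This completes the proof of Theorem~\ref{thm:golden}.

\section{The Day-Dependent Model: Limits of Approximation}\label{sec:limits}

\subsection{Proof of Theorem~\ref{thm:gap}}

\paragraph{The instance.} We first allow real processing times, and keep the notation $\tau=\varphi-1$. Fix an integer $N\ge1$. Each day has at most one \emph{large} job and either $0$ or $N$ \emph{small} jobs of equal length; all its other jobs have length zero. There are four kinds of days:
\begin{center}
\begin{tabular}{lccc}
\hline
Day & Large job & Small jobs in total & Day length\\
\hline
root & none & $\tau$ & $\tau$\\
long, level $\ell\in\{0,\dots,N\}$ & $\tau^2$ & $\tau$ & $1$\\
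short, level $\ell\in\{1,\dots,N\}$ & $\tau^2$ & $\tau^3$ & $\tau$\\
short, level $0$ & $\tau$ & none & $\tau$\\
\hline
\end{tabular}
\end{center}
The days form a rooted tree, in which a day has one child for each of its small jobs. The children of the root are long days of level $N$. The children of a long day of level $\ell$ are short days of level $\ell$. The children of a short day of level $\ell\ge1$ are long days of level $\ell-1$. Each edge of the tree is a client, who owns the corresponding small job of the parent and the large job of the child.

\paragraph{Every schedule has value at least $\boldsymbol{\varphi}$.} Each day ends with a job of positive length, and there is one more day than there are clients. Some client is therefore last on both of its days. One of these days has length $1$ and the other has length $\tau$, so $K^*\ge1+\tau=\varphi$.

\paragraph{A fractional solution.} On each day, order the small jobs uniformly at random. Put the large job before all of them with probability $q$, and after all of them otherwise. With $\lambda_\ell=\frac{\ell}{2N}$, we take $q=\lambda_\ell$ on short days of level $\ell$, and $q=\tau^2/2+\tau\lambda_\ell$ on long days of level $\ell$. The precedence probabilities $y$ and the expected completion times $x$ satisfy~\eqref{lp:pair} and~\eqref{lp:x}.

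If the large job has length $a$ and the small jobs have total length $b$, their $x$-values are $a+b-qb$ and $qa+\frac b2+\frac b{2N}$, respectively. Omitting the term $\frac{b}{2N}\le\frac1{2N}$, these values are:
\begin{center}
\begin{tabular}{lcc}
\hline
Day & Large job & Each small job\\
\hline
root & none & $\tau/2$\\
long, level $\ell$ & $1-\tau^3/2-\tau^2\lambda_\ell$ & $\tau/2+\tau^4/2+\tau^3\lambda_\ell$\\
short, level $\ell$ & $\tau-\tau^3\lambda_\ell$ & $\tau^3/2+\tau^2\lambda_\ell$\\
\hline
\end{tabular}
\end{center}
We sum these entries for each client, according to the kind of its parent day:
\begin{itemize}
\item \emph{Root:} the sum is $\tau/2+1-\tau^3/2-\tau^2/2=1$.
\item \emph{Long, level $\ell$:} the sum is $3\tau/2+\tau^4/2=1$.
\item \emph{Short, level $\ell$:} the sum is $1+\tau^2(\lambda_\ell-\lambda_{\ell-1})\le1+\frac1{2N}$.
\end{itemize}
Restoring the omitted term gives $\KLP\le1+1/N$, while $\Pmax=1$.

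Finally, replace each processing time $p$ by $\lceil Mp\rceil$, and keep the same $y$. Now $K^*\ge M\varphi$ and $\max\{\KLP,\Pmax\}\le M(1+1/N)+nm$. Taking $N$ large, and then $M$ large, proves the theorem.

\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from the satisfiability of formulas in which each clause has two or three literals and each literal occurs at most twice~\cite{Tovey84}. Any 3-CNF formula can be brought to this form with a linear increase in size, by giving each occurrence its own variable and linking the copies of each variable by a cycle of implications.

\paragraph{The instance.} We describe a day by listing the clients with a unit job on it; all other jobs have length zero. A \emph{private day} of a client lists only that client, and adds exactly $1$ to its total. A \emph{guard} is a new client with two private days and one further day.

Each literal $\ell$ has five clients, $a_\ell,b^1_\ell,b^2_\ell,c^1_\ell,c^2_\ell$, and $b^1_\ell$ has one private day. The remaining days are as follows:
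\begin{itemize}
\item For each variable $v$, a \emph{variable day} with $a_v$, $a_{\bar v}$, and a guard.
\item For each literal $\ell$, a \emph{literal day} with $a_\ell,b^1_\ell,b^2_\ell$.
\item For each literal $\ell$ and $k\in\{1,2\}$, a \emph{link day} with $b^k_\ell,c^k_\ell$.
\item For each clause, a \emph{clause day}, which includes $c^k_\ell$ if the $k$-th occurrence of $\ell$ is in this clause. A guard is added when the clause has only two literals.
\end{itemize}

\paragraph{A satisfying assignment gives $\boldsymbol{K^*\le4}$.} On each variable day, put the client of the true literal first, the guard second, and the client of the false literal third. For a true literal $\ell$, order its literal day as $b^1_\ell,b^2_\ell,a_\ell$, and put $c^k_\ell$ first on each link day. For a false literal $\ell$, order its literal day as $a_\ell,b^1_\ell,b^2_\ell$, and put $b^k_\ell$ first on each link day. End each clause day with the client of a true literal. The totals are bounded as follows:
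\begin{center}
\begin{tabular}{lcccc}
\hline
 & $a_\ell$ & $b^1_\ell$ & $b^2_\ell$ & $c^k_\ell$\\
\hline
$\ell$ true & $1+3$ & $1+1+2$ & $2+2$ & $\le1+3$\\
$\ell$ false & $3+1$ & $1+2+1$ & $3+1$ & $\le2+2$\\
\hline
\end{tabular}
\end{center}
No guard is third on any day, so guards have totals of at most $4$ as well.

\paragraph{A schedule of value at most $\boldsymbol{4}$ gives a satisfying assignment.} No guard can be third. Thus, each variable day ends with some $a_\ell$. We set this literal $\ell$ to false, and its complement to true.

Consider a false literal $\ell$. Client $a_\ell$ must be first on its literal day. Client $b^1_\ell$ has two other days, so it cannot be third there. Hence $b^1_\ell$ is second and $b^2_\ell$ is third, and both must be first on their link days. It follows that each $c^k_\ell$ is second on its link day, and cannot be third on a clause day. The third job of every clause day therefore belongs to a true literal.

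\paragraph{Conclusion.} Since $K^*$ is an integer, a ratio below $5/4$ would decide whether $K^*\le4$. Moreover, $m$ and $n$ are linear in the size of the formula. Under ETH, 3-SAT cannot be solved in time subexponential in the number of clauses~\cite{IPZ01}, which gives the last claim of the theorem.

We note that jobs of length zero are not essential. Replacing every $p_{i,j}$ by $Mp_{i,j}+1$ puts the value of any schedule $\pi$ in $[MK(\pi),MK(\pi)+nm]$. Constant ratios below $5/4$ thus remain NP-hard for positive processing times.

\section{The Day-Dependent Model: EPTAS for \texorpdfstring{$\boldsymbol{m=O(1)}$}{m=O(1)} Days}\label{sec:eptas}

\subsection{Proof of Theorem~\ref{thm:eptas}}

\paragraph{Outline.} We choose a deadline for each job from a geometric grid. Only $\poly(m/\eps)$ clients have a job of significant length, so a dynamic program can handle them at a precision that does not depend on $n$. A linear program handles all other clients. We obtain a ratio of $1+O(\eps)$, and the theorem follows by rescaling $\eps$. We may assume that $1/\eps$ is an integer.

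\paragraph{Configurations.} Using Theorem~\ref{thm:golden}, rescale time so that $\frac12\le K^*\le1$. In particular, each day has length at most $1$. Let $d_b=\frac\eps m(1+\eps)^b$ for $b=0,\dots,\beta$, where $\beta$ is the least index with $d_\beta\ge1$. Put
\[ R=m(\beta+1)=O\Big(\frac m\eps\log\frac m\eps\Big),\qquad\Delta=\eps d_0=\frac{\eps^2}{m}. \]
A \emph{configuration} is a vector $c\in\{d_0,\dots,d_\beta\}^m$ of deadlines, and its cost is $\sum_ic_i$. There are at most $2^R$ configurations. If client $j$ uses $c$, its \emph{load vector} $L^{j,c}\in\mathbb{R}^R$ is given by
\[ L^{j,c}_{i,b}=\begin{cases}p_{i,j}&\text{if }c_i\le d_b,\\0&\text{otherwise.}\end{cases} \]

Round the completion times of an optimal schedule up to the grid, obtaining a configuration $c^*(j)$ for each client $j$. Jobs whose deadline is at most $d_b$ complete by time $d_b$, so
\begin{equation}\label{eq:load}
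\sum_{j\in[n]}L^{j,c^*(j)}_{i,b}\le d_b\qquad\text{for all }i,b .
\end{equation}
The largest cost $\Lambda$ of these configurations satisfies $\Lambda\le(1+\eps)K^*+\eps\le(1+3\eps)K^*$. We guess $\Lambda$ among the at most $2^R$ possible costs, and let $\mathcal C$ be the set of configurations of cost at most $\Lambda$.

\paragraph{Large clients.} Call client $j$ \emph{large} if $\max_ip_{i,j}>\Delta/R$, and \emph{small} otherwise. The total length of all jobs is at most $m$, so there are at most $N=mR/\Delta$ large clients. Round their processing times down to multiples of $\Delta/N$. This changes each coordinate of their total load by at most $\Delta$.

We go through the large clients one at a time. After each, we keep the set of all rounded total load vectors that the clients seen so far can produce with configurations from $\mathcal C$, along with one witness for each vector. Every coordinate is a multiple of $\Delta/N$ in $[0,1]$. Hence the number of vectors is at most
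\[ (1+N/\Delta)^R=2^{O(R\log(m/\eps))}. \]

\paragraph{Small clients.} For each vector $v$ in the final set, we look for a basic feasible solution of the system
\begin{alignat*}{2}
&\sum_{c\in\mathcal C}\xi_{j,c}=1&\qquad&\text{for all small }j,\\
&v_{i,b}+\sum_{j\text{ small}}\ \sum_{c\in\mathcal C}L^{j,c}_{i,b}\,\xi_{j,c}\le d_b&&\text{for all }i,b,\\
&\xi\ge0 .
\end{alignat*}
By~\eqref{eq:load}, the system is feasible for the vector $v$ produced by the configurations $c^*(j)$.

In a basic solution, the number of positive variables exceeds the number of small clients by at most $R$. Each small client has at least one positive variable, so at most $R$ of them have more than one. Give each small client an arbitrary configuration from its support. This increases each load by at most $R\cdot\Delta/R=\Delta$. Give the large clients the configurations of the witness for $v$. With the original processing times, the total load in coordinate $(i,b)$ is now at most $d_b+2\Delta\le(1+2\eps)d_b$.

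\paragraph{Conclusion.} Order each day by non-decreasing deadline. A job with deadline $d_b$ completes by $(1+2\eps)d_b$, so for the correct guess,
\[ K(\pi)\le(1+2\eps)\Lambda\le(1+2\eps)(1+3\eps)K^* . \]
We return the best schedule found over all guesses. The running time is $2^{O(R\log(m/\eps))}\cdot\poly(|I|)$, as claimed.

\subsection{Proof of Theorem~\ref{thm:strong}}

It suffices to treat $m=3$, since days of length zero can be added. We are given positive integers $a_1,\dots,a_{3N}$ with sum $A=NB$, where $N\ge2$. Deciding whether they can be split into $N$ classes of sum $B$ is strongly NP-hard, as it includes \textsc{3-Partition}~\cite{GJ79}.

\paragraph{The instance.} Let $H=9NA$ and $K=(N+1)(H+B)=(N+1)H+A+B$. The clients, with their processing times on the three days, are:
\begin{itemize}
\item $N$ \emph{separators}, each with $(H,\ H,\ 0)$;
\item for each $a_j$, an \emph{item} with $(a_j,\ a_j,\ 3A)$;
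\item one \emph{blocker}, with $(0,\ 2A,\ H+B-2A)$.
\end{itemize}
All numbers are polynomial in $N$ and $B$. We show that a split exists if and only if $K^*\le K$.

\paragraph{From a split to a schedule.} Let group $h$ consist of the items of class $h$, followed by the $h$-th separator. On day~1, process groups $1,\dots,N$. On day~2, process groups $N,\dots,1$, and then the blocker. On day~3, process the blocker and then the items.

Each group has length $H+B$ on the first two days, so every separator has a total of $K$. The blocker has a total of $N(H+B)+2A+(H+B-2A)=K$. An item accumulates at most $K-2H$ on the first two days, and at most $H+B-2A+9NA\le2H$ on the third.

\paragraph{From a schedule to a split.} Suppose that $K(\pi)\le K$. Since $K<(N+2)H$, the two ranks of a separator among the separators, on days~1 and~2, sum to at most $N+1$. The average of these sums is $N+1$, so all of them equal $N+1$. Thus, the separators appear in opposite orders on these days, and other clients delay each of them by at most $A+B$ in total.

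As $2A>A+B$, the blocker follows all separators on day~2. Its total is then at least $K-A$ even if it is first on day~3. No item can therefore precede it on day~3, and each item completes on that day at time $H+B+A$ or later. An item that follows $N$ or more of the $2N$ separator jobs on days~1 and~2 would have a total greater than $K$. Hence every item precedes at least $N+1$ of these jobs.

Summed over all separators, the delay caused by items is thus at least $(N+1)A=N(A+B)$. Equality must hold throughout: each item precedes exactly $N+1$ separator jobs, and items delay each separator by exactly $A+B$.

Number the separators by their order on day~1. An item precedes a suffix of $1,\dots,N$ on day~1 and a prefix on day~2. The sizes of these sets sum to $N+1$, so they cover $[N]$ and share exactly one separator $h$. Put the item in class $h$. The delay of separator $h$ is then $A$ plus the sum of class $h$, so each class has sum $B$.

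Finally, an FPTAS run with $\eps<1/K$ would decide whether $K^*\le K$ in time polynomial in $N$ and $B$. This completes the proof.

\section{The Day-Invariant Model: EPTAS and NP-Hardness}\label{sec:invariant}

\subsection{Proof of Theorem~\ref{thm:inv}}

All days now have the same length $P=\Pmax$. Summing~\eqref{eq:identity} over the days shows that $\sum_jp_jC_j(\pi)\ge mP^2/2$ for every schedule $\pi$. Hence $K^*\ge mP/2$, a bound that also appears in~\cite{HSS25}. By Theorem~\ref{thm:golden}, we can compute in polynomial time a schedule with
\[ K(\pi)\le\KLP+P\le\Big(1+\frac2m\Big)K^* . \]
This suffices when $m\ge2/\eps$. When $m<2/\eps$, we apply Theorem~\ref{thm:eptas}, which takes $2^{O(\frac1{\eps^2}\log^2\frac1\eps)}\cdot\poly(|I|)$ time.

\paragraph{Succinct horizons.} The theorem remains valid when $m$ is given in binary. By averaging solutions over days in one direction, and repeating them in the other, the LP optimum for $m$ days is $m$ times that for one day. For $m\ge D=\lceil2/\eps\rceil$, cut the horizon into $\lfloor m/D\rfloor$ periods, one with between $D$ and $2D-1$ days and the others with exactly $D$ days. Applying Theorem~\ref{thm:golden} to each period gives a value of at most $\KLP+mP/D\le(1+\eps)K^*$. Only two distinct period schedules have to be computed and output.

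\subsection{Proof of Theorem~\ref{thm:invhard}}

\paragraph{The instance.} In the NP-hard \textsc{Partition} problem~\cite{GJ79}, we are given positive integers with sum $2B$, and ask whether some subset has sum $B$. Append two copies of $B$, obtaining numbers $a_1,\dots,a_r$ with sum $A=4B$. The original instance is solvable if and only if these numbers can be split into four classes of sum $B$.

Let $H=3A$, $W=\{3,5,6,7\}$, and $K=40H+A+B$. There are three days. For each $h\in W$, there is a \emph{frame client} $h$ with processing time $hH$. For each $a_j$, there is an \emph{item} with processing time $a_j$. We will use that $\sum_{h\in W}h=21$ and $\sum_{h\in W}h^2=119$.

\paragraph{From a split to a schedule.} Order the frame clients on the three days as
\[ (7,6,3,5),\qquad(5,7,6,3),\qquad(3,6,5,7). \]
Without the items, the totals of clients $7,6,3,5$ in units of $H$ are
\[ 7+12+21,\qquad13+18+9,\qquad16+21+3,\qquad21+5+14, \]
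all equal to $40$. Index the four classes by $W$. Class $h$ is placed after all frame clients on one day, and immediately before frame client $h$ on the other two, as follows:
\begin{center}
\begin{tabular}{cccc}
\hline
 & \multicolumn{3}{c}{Frame clients that the class precedes}\\
Class & Day 1 & Day 2 & Day 3\\
\hline
$3$ & none & $3$ & $3,6,5,7$\\
$5$ & $5$ & $5,7,6,3$ & none\\
$6$ & none & $6,3$ & $6,5,7$\\
$7$ & $7,6,3,5$ & none & $7$\\
\hline
\end{tabular}
\end{center}
Class $h$ precedes frame client $h$ twice, and every other frame client once. Each frame client thus has a total of $40H+A+B=K$. An item of class $h$ waits for frame jobs of total length $(63-21-h)H\le39H$, so its total is at most $39H+3A\le K$.

\paragraph{From a schedule to a split.} Suppose that $K(\pi)\le K$. For any client $j$, let $\gamma_jH$ be the contribution of frame jobs to $C_j(\pi)$, including its own jobs if $j$ is a frame client. Since $\gamma_j$ is an integer and $K<41H$, we have $\gamma_j\le40$. Applying~\eqref{eq:identity} to the frame jobs of each day gives
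\[ \sum_{h\in W}h\gamma_h=\frac32\,(21^2+119)=21\cdot40 . \]
Hence $\gamma_h=40$ for all $h\in W$.

Let $n_{j,h}$ be the number of days on which item $j$ precedes frame client $h$, and let $n_j=\sum_{h\in W}n_{j,h}$. Then
\begin{equation}\label{eq:frame}
C_h(\pi)=40H+\sum_ja_jn_{j,h}\qquad\text{and}\qquad\sum_{h\in W}h\,n_{j,h}=63-\gamma_j\ge23 .
\end{equation}
As $3\cdot7<23$, every item has $n_j\ge4$. As $21<23$, an item with $n_{j,h}\ge1$ for all $h$ has $n_j\ge5$. Every other item follows some frame client $h$ on all three days. We put each such item in a set $F_h$, for one such $h$, and let $\sigma_h=\sum_{j\in F_h}a_j$.

We claim that
\begin{equation}\label{eq:trail}
C_h(\pi)+\frac32\,\sigma_h\le K\qquad\text{for all }h\in W.
\end{equation}
This is clear if $F_h$ is empty. Otherwise, on each day, an item $j\in F_h$ completes later than $h$ by at least the total length of the jobs of $F_h$ up to and including $j$. By~\eqref{eq:identity}, the $a_j$-weighted average of this length is at least $\sigma_h/2$. Summing over the three days, some $j\in F_h$ has $C_j(\pi)\ge C_h(\pi)+\frac32\sigma_h$, which proves the claim.

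Let $\sigma=\sum_h\sigma_h$. Summing~\eqref{eq:trail} over $W$ and using~\eqref{eq:frame}, we get
\[ 160H+5A=4K\ge160H+\sum_ja_jn_j+\frac32\,\sigma\ge160H+5(A-\sigma)+4\sigma+\frac32\,\sigma=160H+5A+\frac\sigma2 . \]
Therefore, $\sigma=0$, and $n_j=5$ for every item. Each item $j$ thus has $n_{j,h}=2$ for exactly one $h$, and $n_{j,h}=1$ for the other three. Put it in the class of that $h$. By~\eqref{eq:frame}, $C_h(\pi)$ equals $40H+A$ plus the sum of class $h$. Each class therefore has sum at most $B$, and since $A=4B$, exactly $B$.

\section{Concluding Remarks}

Two questions remain open.

\paragraph{The approximability threshold.} The best polynomial-time ratio for the day-dependent model lies between $5/4$ and $\varphi$, assuming $\mathrm{P}\ne\mathrm{NP}$. By Theorem~\ref{thm:gap}, improving on $\varphi$ requires a stronger lower bound on $K^*$. A natural candidate is to add the deadlines $C_{i,j}\le K-\sum_{i'\ne i}p_{i',j}$, which detect our gap instance. However, deadlines obstruct the pairwise exchanges on which Lemma~\ref{lem:structure} relies, and we do not know how to obtain a better ratio from such a relaxation.

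\paragraph{An FPTAS for day-invariant instances.} The reduction behind Theorem~\ref{thm:invhard} proves only weak NP-hardness. It leaves open whether the day-invariant model is strongly NP-hard, and whether Theorem~\ref{thm:inv} can be improved to an FPTAS.

\end{document}
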